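\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Banach subspace of $L_{1/2}$: a short proof]
{A short proof that a Banach subspace of $L_{1/2}$ need not embed
isometrically in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koldobsky proved that in each dimension $n\ge3$ some Banach space embeds
isometrically in $L_{1/2}$ but not in $L_1$. We prove this with one
integral and a disjoint support argument, using the norm
$s+(s^2+x_n^2)^{1/2}$, where $s=|x_1|+\dots+|x_{n-1}|$, which comes from a
space of Kalton and Koldobsky. A second, independent argument recovers
Koldobsky's original examples for the whole range of their parameter.
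\end{abstract}

\maketitle

\section{Introduction}

For $0<p<1$ the space $L_p$ is not locally convex, yet it contains many
Banach spaces, among them $L_1$. Kwapie\'n \cite{Kw} asked in 1969 whether
every Banach subspace of $L_0$ is isomorphic to a subspace of $L_1$.
Koldobsky \cite{K} answered the isometric form of the question in the
negative: for each $n\ge3$, he found a norm on $\R^n$ which embeds
isometrically in $L_{1/2}$ and not in $L_1$. His norms are perturbations
of the Euclidean norm. The proof computes their Hessians and two
representing densities on the sphere, and then applies a uniqueness
theorem for measures.

Later, Kalton and Koldobsky \cite{KK} showed that, for $0<p<1$, a constant
and a sequence of independent Cauchy variables span a Banach subspace of
$L_p$ which embeds isometrically in no $L_q$ with $p<q\le1$. These spaces
are infinite-dimensional, and the argument uses the Plotkin--Rudin
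equimeasurability theorem. Examples with the same property in every
dimension $n\ge3$ are contained in a theorem of Kalton and Zymonopoulou
\cite{KZ}, which also covers negative exponents.

In this note we give an elementary proof of Koldobsky's theorem for all
$n\ge3$ (Theorem 1). The space is a finite-dimensional part of the one in
\cite{KK}, and Lemma 1 is the case $p=1/2$ of a formula from that paper.
Our observation is that for this exponent almost nothing else is needed.
The triangle inequality can be read off from the formula, and a few values
of the norm on a three-dimensional subspace exclude an embedding in $L_1$.
No derivative is taken, and no uniqueness or equimeasurability theorem is
used. We do not treat other pairs of exponents.

Theorem 1 of \cite{K} is stated for a particular family of norms, with an
explicit interval for the parameter. We give a shorter proof of this
statement as well (Theorem 2). The two proofs are self-contained, and
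neither depends on the other.

\section{The idea of the proof}

All spaces are real, $L_p=L_p([0,1])$, and
$\|f\|_{1/2}=(\int|f|^{1/2})^2$. Random variables are defined on $[0,1]$.

Two functions in $L_1$ can form the unit vector basis of $\ell_1^2$ only
by having disjoint supports, and this restricts their position relative to
any third function. In $L_{1/2}$ such a basis can also be formed by two
independent Cauchy variables. Taking a constant as the third function, we
shall violate the restriction.

The disjointness is classical; see Lamperti \cite{La}. A related and
deeper obstruction to embedding the sum of a line and a normed space in
$L_1$ is due to Dor \cite[Theorem 1.5]{D}.

\begin{proposition}
If $f,g\in L_1$ and $\|f+g\|=\|f-g\|=\|f\|+\|g\|$, then for every
$h\in L_1$
\begin{equation}\label{four}
\|f+g+h\|+\|h\|=\|f+h\|+\|g+h\|.
\end{equation}
\end{proposition}

\begin{proof}
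The two sides of $|f\pm g|\le|f|+|g|$ have equal integrals, so
$|f+g|=|f|+|g|=|f-g|$ almost everywhere. Hence $fg=0$ almost everywhere.
At any point where $f$ or $g$ vanishes,
$|f+g+h|+|h|=|f+h|+|g+h|$. Now integrate.
\end{proof}

Let $\gamma_1,\gamma_2,\dots$ be independent standard Cauchy variables,
so that $\E e^{iu\gamma_k}=e^{-|u|}$.

\begin{lemma}
Let $Y=t+x_1\gamma_1+\dots+x_m\gamma_m$ with real coefficients, and let
$s=|x_1|+\dots+|x_m|$. Then
\[
\|Y\|_{1/2}=s+\sqrt{s^2+t^2}.
\]
\end{lemma}

\begin{proof}
There is a constant $c>0$ such that the principal square root satisfies
\[
\sqrt z=c\int_0^\infty(1-e^{-uz})\,u^{-3/2}\,du,\qquad \re z\ge0.
\]
Indeed, this holds for $z>0$ by scaling, and both sides are continuous in
the closed half-plane and analytic inside it. By independence,
$\E\cos uY=\re e^{-u(s+it)}$ for $u>0$. Therefore, by Tonelli's theorem,
\[
\E\re\sqrt{iY}=c\int_0^\infty(1-\E\cos uY)\,u^{-3/2}\,du=\re\sqrt{s+it}.
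\]
Since $\re\sqrt z=\big((\re z+|z|)/2\big)^{1/2}$, this says that
$\E|Y|^{1/2}=(s+\sqrt{s^2+t^2})^{1/2}$.
\end{proof}

\section{Examples}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $x\in\R^n$ put
\[
s(x)=|x_1|+\dots+|x_{n-1}|,\qquad \|x\|=s(x)+\sqrt{s(x)^2+x_n^2}.
\]
This is a norm, because it is the sum of a seminorm and the norm of
$\ell_1^{n-1}\oplus_2\R$.

\begin{theorem}
For every $n\ge3$, the Banach space $(\R^n,\|\cdot\|)$ embeds
isometrically in $L_{1/2}$ but not in $L_1$.
\end{theorem}

\begin{proof}
By Lemma 1, $x\mapsto x_n+x_1\gamma_1+\dots+x_{n-1}\gamma_{n-1}$ is a
linear isometry into $L_{1/2}$.

We have $\|e_1\pm e_2\|=4=\|e_1\|+\|e_2\|$. Under an isometric embedding
in $L_1$, the images of $e_1,e_2,e_n$ would therefore satisfy
\eqref{four}. But
\[
\|e_1+e_2+e_n\|+\|e_n\|=3+\sqrt5>5>2+2\sqrt2=\|e_1+e_n\|+\|e_2+e_n\|.
\qedhere
\]
\end{proof}

\begin{remark}
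The restriction $n\ge3$ is necessary, as all normed planes embed
isometrically in $L_1$ \cite{Li}.
\end{remark}

\bigskip

We now turn to the original examples of \cite{K}. Write $|x|$ for the
Euclidean norm, $(x,\xi)$ for the scalar product, and
$x'=(x_1,\dots,x_{n-1})$. For $\lambda>0$ let $\mathcal N_\lambda(0)=0$ and
\[
\mathcal N_\lambda(x)=|x|\Big(1+\lambda\,\frac{|x'|^2-2x_n^2}{|x|^2}\Big)^2,
\qquad x\ne0.
\]

\begin{theorem}
Let $n\ge3$ and
\[
\alpha_n=\frac{\sqrt{18n^2-18n}-3n+1}{9n^2-12n-1}<\lambda\le\frac1{6n-4}.
\]
Then $\mathcal N_\lambda$ is a norm, and $(\R^n,\mathcal N_\lambda)$
embeds isometrically in $L_{1/2}$ but not in $L_1$.
\end{theorem}

The statement in the arXiv version of \cite{K} allows $\lambda=\alpha_n$.
This is a misprint: the proof given there shows that the space does embed
in $L_1$ for that value.

In the last step below we use, and reprove, the easy half of Koldobsky's
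Fourier criterion \cite[Theorem 6.10]{Kb}. The computation is short because
$\mathcal N_\lambda$ is a combination of derivatives of ellipsoidal norms.
Fourier transforms of such norms at a pole were used for a related purpose
by Yaskin \cite{Y}.

\begin{proof}
Put $a=3\lambda/(1+\lambda)$. After dividing by $(1+\lambda)^2$, we may
work with
\[
N(x)=|x|\,\big(1-a\,x_n^2/|x|^2\big)^2 .
\]
Since $1/\lambda=3/a-1$ and $1/\alpha_n=3n-1+3\sqrt{2n^2-2n}$, the
hypothesis reads $2n-1\le 1/a<n+\sqrt{2n^2-2n}$. This range is non-empty,
and in it
\begin{equation}\label{range}
1-(2n-1)a\ge0,\qquad 1-2na-n(n-2)a^2<0.
\end{equation}

\emph{Convexity.} Let $v(\theta)=1-a\sin^2\theta$ and $h=v^2$. As
$a\le1/5$, we have $v>0$ and
\[
h+h''=2(v')^2+v(v+2v'')\ge v(1-5a)\ge0 .
\]
Thus $M(r\cos\theta,r\sin\theta)=rh(\theta)$ defines a norm on $\R^2$. It
is even in the first variable, hence non-decreasing in that variable on
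$[0,\infty)$. So $N(x)=M(|x'|,x_n)$ is a norm.

\emph{Embedding in $L_{1/2}$.} Let $G$ be a standard Gaussian vector in
$\R^n$. For $|x|=1$ the variable $g=(x,G)$ is standard Gaussian, and
$G_j-x_jg$ is centered, independent of $g$, and has variance $1-x_j^2$.
Put $\kappa=\E|g|^{1/2}$. Integration by parts gives
$\E|g|^{5/2}=3\kappa/2$, so $\E\,|g|^{1/2}G_j^2=\kappa(1+x_j^2/2)$. The weight
\[
W=1-(2n-1)a+2a(G_1^2+\dots+G_{n-1}^2)
\]
is non-negative by \eqref{range}, and
\[
\E\,|g|^{1/2}W=\kappa(1-ax_n^2)=\kappa N(x)^{1/2}.
\]
Hence $x\mapsto(W/\kappa)^2(x,G)$ is a linear isometry into $L_{1/2}$.

\emph{No embedding in $L_1$.} Let $\phi\ge0$ be an even $C^\infty$
function with compact support in $\R^n\setminus\{0\}$. Let $\psi$ be the
real even Schwartz function whose Fourier transform is $-\phi$. Since
$\phi(0)=0$,
\begin{equation}\label{test}
\int_{\R^n}\big(1-\cos(x,\xi)\big)\psi(x)\,dx=\phi(\xi).
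\end{equation}
Suppose that $N(x)=\int_0^1|(x,f(\omega))|\,d\omega$ for some integrable
$f\colon[0,1]\to\R^n$. From
$|y|=\frac2\pi\int_0^\infty(1-\cos uy)u^{-2}du$, \eqref{test} and Fubini's
theorem we get
\begin{equation}\label{positive}
\int N\psi=\frac2\pi\int_0^1\!\int_0^\infty
\phi(uf(\omega))\,u^{-2}\,du\,d\omega\ge0.
\end{equation}

We evaluate the same integral in another way. For $t>0$ let
$Q_t(x)=(|x'|^2+tx_n^2)^{1/2}$. With a constant $c_n>0$,
\[
Q_t(x)=\int_{\R^n}\big(1-\cos(x,\xi)\big)k_t(\xi)\,d\xi,\qquad
k_t(\xi)=\frac{c_n\,t^{-1/2}}{(|\xi'|^2+\xi_n^2/t)^{(n+1)/2}}.
\]
For $t=1$ this follows from rotation invariance and homogeneity, and for
other $t$ by rescaling $\xi_n$. Thus $\int Q_t\psi=\int k_t\phi$ by
\eqref{test}. Apply to both sides the operator
\[
D=\big(1-4a\,\partial_t-4a^2\partial_t^2\big)\big|_{t=1}.
\]
We may differentiate under the integrals, because the $t$-derivatives of
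$Q_t$ are $O(|x|)$ near $t=1$ and $k_t$ is smooth on the support of
$\phi$. Since $DQ_t=|x|-2ax_n^2/|x|+a^2x_n^4/|x|^3=N$, we obtain
\[
\int N\psi=\int(Dk_t)\,\phi .
\]
Now $k_t(\pm e_n)=c_nt^{n/2}$, so by \eqref{range}
\[
Dk_t(\pm e_n)=c_n\big(1-2na-n(n-2)a^2\big)<0 .
\]
The function $Dk_t$ is continuous away from the origin. A non-zero $\phi$
supported close enough to $\pm e_n$ therefore gives $\int N\psi<0$,
contrary to \eqref{positive}.
\end{proof}

\end{document}
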